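# Two-encoder coding of Gaussian vectors: the full rate region in rank one, and failure of Gaussian test channels in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders separately compress jointly Gaussian vectors, each subject to its own covariance distortion constraint. We determine the entire rate region, at all distortions, when the cross-covariance has rank one, and in particular when one source is scalar. We do the same in every dimension when the canonical correlations are at most 1/2. For arbitrary sources we determine every supporting line whose two weights differ by a factor of at least 3. In all these cases Berger–Tung coding with Gaussian test channels is optimal. We then show that it is not optimal in general, even with time sharing, once both sources have dimension at least two.

## 1. Problem and results

Logarithms are natural. We write $\langle A,F\rangle=\operatorname{tr}A^TF$ and $A[x]=x^TAx$. The operator norm is $\|\cdot\|$, and $\oplus$ denotes a block diagonal sum. Double subscripts denote blocks.

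Let $\xi=(X,Y)\in\mathbb R^p\times\mathbb R^q$ be centered Gaussian with covariance $\Sigma$, where $\Sigma_{11},\Sigma_{22}\succ0$. The *canonical correlations* $\rho_1\ge\rho_2\ge\cdots$ are the singular values of $\Sigma_{11}^{-1/2}\Sigma_{12}\Sigma_{22}^{-1/2}$. When $\Sigma\succ0$, put $J=\Sigma^{-1}$.

Given $n$ independent copies of $\xi$, the encoders send messages $U=U(X^n)$ and $V=V(Y^n)$, taking at most $e^{nR_1}$ and $e^{nR_2}$ values. From $(U,V)$ the decoder must form estimates with
$$\frac1n\sum_k \mathbb E(X_k-\hat X_k)(X_k-\hat X_k)^T\preceq D_1,\qquad \frac1n\sum_k \mathbb E(Y_k-\hat Y_k)(Y_k-\hat Y_k)^T\preceq D_2 .$$
For $D=(D_1,D_2)$ with $D_i\succ0$, the *rate region* $\mathcal R(D)$ consists of the $(R_1,R_2)$ for which $(R_1,R_2,D)$ is in the closure of the achievable tuples.

For $B=B_1\oplus B_2\succeq0$, the Gaussian test channels are $U_B=B_1^{1/2}X+N_1$ and $V_B=B_2^{1/2}Y+N_2$, with independent standard Gaussian noises. They give
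$$\begin{aligned}
\Gamma(B)&=\operatorname{Cov}(\xi\mid U_B,V_B)=\Sigma^{1/2}(I+\Sigma^{1/2}B\Sigma^{1/2})^{-1}\Sigma^{1/2},\\
I_0(B)&=I(\xi;U_B,V_B)=\tfrac12\log\det(I+\Sigma B),\\
I_1(B)&=I(X;U_B\mid V_B)=I_0(B)-\tfrac12\log\det(I+\Sigma_{22}B_2),\\
I_2(B)&=I(Y;V_B\mid U_B)=I_0(B)-\tfrac12\log\det(I+\Sigma_{11}B_1).
\end{aligned}$$
Call $B$ *feasible* if $\Gamma(B)_{ii}\preceq D_i$ for $i=1,2$. The Berger–Tung theorem [1, 2] states that $\mathcal R(D)$ contains
$$\mathcal G(D)=\bigcup_{B\text{ feasible}}\{(R_1,R_2):\ R_1\ge I_1(B),\ R_2\ge I_2(B),\ R_1+R_2\ge I_0(B)\}.$$

### Previous results

- For $p=q=1$, Oohama [2] and Wagner, Tavildar and Viswanath [3] proved $\mathcal R=\mathcal G$.
- The main theorem of Rahman and Wagner [4] is that $\mathcal R=\mathcal G$ when $Y$ is scalar and has no distortion constraint. With both constraints they gave an outer bound, tight on part of the boundary and when the problem decouples.
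- Rahman and Wagner [5] later allowed a vector helper $Y$, still with only one distortion constraint.
- With two constraints, the best general results I know are those of Wang and Chen [6, 7]. Their bounds on supporting lines are tight in high-resolution and weak-dependence regimes. See also the recent account in [8], which notes that the high-resolution threshold in [7] can depend on the line.

### New results

**Theorem 1.** $\mathcal R(D)=\mathcal G(D)$ in each of the following cases.

- **(a)** $\operatorname{rank}\Sigma_{12}\le1$, with $D_1,D_2$ arbitrary.
- **(b)** $\rho_1\le\frac12$, with $D_1,D_2$ arbitrary.
- **(c)** $\Sigma\succ0$ and at least one of the following holds:
$$\|D_1^{1/2}J_{12}J_{22}^{-1/2}\|\le\tfrac1{\sqrt3},\qquad \|J_{11}^{-1/2}J_{12}D_2^{1/2}\|\le\tfrac1{\sqrt3},\qquad \|D_1^{1/2}J_{12}D_2^{1/2}\|\le\tfrac23 .$$
- **(d)** One constraint is vacuous: $D_1\succ\Sigma_{11}$ or $D_2\succ\Sigma_{22}$.

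Part (a) contains the main theorems of [3] and [4], and solves the two-constraint problem of [4, Section 6]. The thresholds in (b) and (c) do not depend on the dimension and apply to the whole region. Part (c) needs only one distortion matrix to be small. Part (d) is the theorem of [5], included because the same proof gives it.

**Theorem 2.** For every source and every $D$, the minima of $\mu_1R_1+\mu_2R_2$ over $\mathcal R(D)$ and over $\mathcal G(D)$ agree whenever $\mu_1,\mu_2>0$ and $\mu_1/\mu_2\notin(\frac13,3)$.

**Theorem 3.** For every $\rho_2\in[1-10^{-6},1)$ there is $\rho_*<1$ with the following property. Every source whose two largest canonical correlations are $\rho_1\ge\rho_*$ and $\rho_2$ has a tuple $(R_1,R_2,D)$ with $(R_1,R_2)\in\mathcal R(D)$ that lies outside the closed convex hull of
$$\{(R_1',R_2',D'):(R_1',R_2')\in\mathcal G(D')\}.$$

**Corollary.** Gaussian Berger–Tung coding is optimal for all sources and distortions in dimension $(p,q)$ if and only if $\min(p,q)=1$.

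Berger–Tung coding was known to be suboptimal for reconstructing a function of both Gaussian sources [9], and for certain discrete sources with common components [10]. In Theorem 3 the source is Gaussian, may be nonsingular, and each constraint involves only one encoder's observation.

I do not determine the region in the remaining cases, and the constants above are not claimed to be optimal. The example in Theorem 3 has extremely small rate.

## 2. Reduction to two propositions

Assume $\Sigma\succ0$ until the last paragraph of this section, and throughout Sections 3 and 4. Then $\Gamma(B)=(J+B)^{-1}$.

Let $\eta\in[0,1]$ and $\tau=1-\eta$. For a feasible $B$ and a matrix $W=W_1\oplus W_2\succeq0$, put
$$\Gamma=\Gamma(B),\qquad K=(\Sigma_{11}^{-1}+B_1)^{-1},\qquad S=\Gamma-\Gamma W\Gamma .$$
The gradient of $2(\eta I_0+\tau I_2)+\langle W,\Gamma(B)\rangle$ with respect to $(B_1,B_2)$ is
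$$\Psi_1=S_{11}-\tau K,\qquad \Psi_2=S_{22}.$$
Call $(B,W,\eta)$ *stationary* if
$$\Psi_i\succeq0,\qquad \Psi_iB_i=0,\qquad \langle W_i,D_i-\Gamma_{ii}\rangle=0\qquad(i=1,2).\tag{1}$$
Since $K=\operatorname{Cov}(X\mid U_B)\succeq\Gamma_{11}$, stationarity implies
$$S_{11}\succeq\tau\Gamma_{11},\qquad S_{22}\succeq0.\tag{2}$$

A *certificate* is a matrix $G=G_1\oplus G_2$ with $0\preceq G\preceq\Gamma$, together with a $p\times q$ matrix $\Omega$, such that
$$\Lambda=\begin{pmatrix}\eta G_1&\Omega\\ \Omega^T&G_2\end{pmatrix}\succeq0,\qquad
\Pi=\Lambda+S-G=\begin{pmatrix}S_{11}-\tau G_1&S_{12}+\Omega\\ S_{21}+\Omega^T&S_{22}\end{pmatrix}\succeq0.\tag{3}$$

**Proposition 4.** If a stationary triple has a certificate, then every $(R_1,R_2)\in\mathcal R(D)$ satisfies
$$\eta R_1+R_2\ge\eta I_0(B)+\tau I_2(B).$$

**Proposition 5.** Assume (2), and put $\Theta=\Gamma_{11}^{-1/2}\Gamma_{12}\Gamma_{22}^{-1/2}$. A certificate exists in each of these cases:

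1. $W_1=0$ or $W_2=0$;
2. $\|\Theta\|\le\frac12$;
3. $\eta\le\frac13$;
4. $\operatorname{rank}\Theta\le1$.

### Proof of Theorem 1 from the propositions

Fix $(R_1,R_2)\in\mathcal R(D)$. Minimize $s$ over $s\in\mathbb R$ and feasible $B$, subject to
$$I_0(B)\le R_1+R_2+2s,\qquad I_1(B)\le R_1+s,\qquad I_2(B)\le R_2+s.$$
The minimum is attained because $I_0$ is nonnegative and coercive. We must show that $s\le0$ at the minimum.

In the direction $\dot B=I$ we have $\dot\Gamma=-\Gamma^2\prec0$. With $\dot s$ large, this direction strictly improves every constraint, including $B\succeq0$. Robinson's constraint qualification therefore holds. So there are Karush–Kuhn–Tucker multipliers $\lambda_0,\lambda_1,\lambda_2\ge0$ for the rate constraints, with $2\lambda_0+\lambda_1+\lambda_2=1$, and $\frac12W_i\succeq0$ for the distortion constraints.

We may assume $\lambda_1\lambda_2=0$. To see this, suppose both are positive. Then $I_1+I_2=R_1+R_2+2s\ge I_0$ at $B$. The function $\iota=I_0-I_1-I_2=I(U_B;V_B)$ is nonnegative on the cone $B\succeq0$, so it vanishes at $B$ and is minimal there. Hence the sum constraint is active, $\nabla\iota\succeq0$, and $\langle\nabla\iota,B\rangle=0$. With $m=\min(\lambda_1,\lambda_2)$, the multipliers $(\lambda_0+m,\lambda_1-m,\lambda_2-m)$ then also satisfy the optimality conditions.

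By symmetry take $\lambda_1=0$, and rescale all multipliers so that $(\lambda_0,\lambda_2)=(\eta,\tau)$. This gives a stationary triple with
$$\eta I_0(B)+\tau I_2(B)=\eta R_1+R_2+(1+\eta)s.$$
If it has a certificate, Proposition 4 gives $s\le0$.

Let $P=\Gamma^{-1}=J+B$ and $r=\|\Theta\|$. Since $P_{12}=J_{12}$, block inversion gives $\operatorname{rank}\Theta=\operatorname{rank}J_{12}=\operatorname{rank}\Sigma_{12}$ and
$$r=\|P_{11}^{-1/2}J_{12}P_{22}^{-1/2}\|,\quad \frac r{\sqrt{1-r^2}}=\|\Gamma_{11}^{1/2}J_{12}P_{22}^{-1/2}\|,\quad \frac r{1-r^2}=\|\Gamma_{11}^{1/2}J_{12}\Gamma_{22}^{1/2}\|.$$
The middle identity also holds with the two sources exchanged. At $B=0$ the first norm equals $\rho_1$. Since $P_{ii}\succeq J_{ii}$ and $\Gamma_{ii}\preceq D_i$, each of (b) and (c) gives $r\le\frac12$. In case (a), $\operatorname{rank}\Theta\le1$. In case (d), (1) forces one $W_i$ to vanish. So Proposition 5 applies in every case. ∎

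### Proof of Theorem 2 from the propositions

By symmetry let $(\mu_1,\mu_2)=(\eta,1)$ with $0<\eta\le\frac13$. A feasible minimizer $B$ of $\eta I_0+\tau I_2$ exists, and it belongs to a stationary triple as above. The propositions give the lower bound $\eta I_0(B)+\tau I_2(B)$. The point $(I_0-I_2,I_2)\in\mathcal G(D)$ attains it. ∎

**Singular $\Sigma$.** This case arises only in Theorem 1(a), (d) and Theorem 2. Replace $\Sigma_{12}$ by $\theta\Sigma_{12}$ with $0<\theta<1$. This makes $\Sigma$ nonsingular and preserves the hypotheses.

The distortion entries of a fixed code are finite sums of terms $\mathbb E[\phi(X^n)\psi(Y^n)]$ with $\phi,\psi\in L^2$. These are continuous as $\theta\uparrow1$, because the marginals are fixed and $\phi,\psi$ can be approximated in $L^2$ by bounded continuous functions. Thus every tuple of the original region is a limit of tuples achievable for nonsingular sources with $\theta\uparrow1$.

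Apply the theorems to those sources. The resulting matrices $B$ stay bounded, since $\frac12\log\det(I+\Sigma_{ii}B_i)\le I_0(B)$. A convergent subsequence gives the conclusion.

## 3. The converse: proof of Proposition 4

We reveal an auxiliary observation that makes $X$ and $Y$ conditionally independent. This idea, and the matching of optimality conditions, come from [3, 11, 12]. Gaussian interpolation arguments for this problem appear in [6, 7], and the martingale below is a form of the Föllmer drift [13]. Here the observation is revealed so that the Gaussian error covariance moves along a straight line, and we compare the posteriors given $U$ and given $(U,V)$ along the entire path.

Fix a code. The symbol $A$ will stand for either $U$ or the pair $UV$. Put $B^{UV}=B$ and $B^U=B_1\oplus0$.

### Step 1. The auxiliary observation

Choose $c>0$ with $cI\preceq\Gamma$, and let $0<\varepsilon<\frac12$. Put
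$$\tilde G=(1-\varepsilon)G+\varepsilon cI,\qquad \tilde\Omega=(1-\varepsilon)\Omega,$$
and define $\tilde\Lambda,\tilde\Pi$ from them by the formulas in (3). Then $0\prec\tilde G\preceq\Gamma$ and $\tilde\Lambda\succeq0$.

For $t\in[0,1]$ define
$$M(t)=\big((1-t)\Gamma+t\tilde G\big)^{-1}-\Gamma^{-1},\qquad P^A(t)=J+B^A+M(t),\qquad \Gamma^A(t)=P^A(t)^{-1}.$$
Then $M(0)=0$, $\dot M\succeq0$ and $\Gamma^{UV}(t)=(1-t)\Gamma+t\tilde G$.

Let $\beta_1,\dots,\beta_n$ be independent standard Brownian motions in $\mathbb R^{p+q}$, independent of the source. Let $\mathcal F_t$ be generated by the observations $\dot M^{1/2}\xi_k\,ds+d\beta_k$ for $s\le t$ and $k\le n$. The process
$$Z_k(t)=M(t)\xi_k+N_k(t),\qquad N_k(t)=\int_0^t\dot M^{1/2}\,d\beta_k,$$
is $\mathcal F_t$-adapted. Given $\mathcal F_t$, the $\xi_k$ are independent, with densities proportional to
$$\exp\big(-\tfrac12(J+M(t))[\xi_k]+\xi_k^TZ_k(t)\big).\tag{4}$$

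Define
$$C^A(t)=\frac1n\sum_k\mathbb E\operatorname{Cov}(\xi_k\mid A,\mathcal F_t),\qquad \alpha^A(t)=P^A(t)-P^A(t)C^A(t)P^A(t).$$

### Step 2. Three properties of $\alpha^A$

**(i)** *The matrix $\alpha^A(t)$ is nondecreasing in $t$, and*
$$-B^A-B^A\Sigma B^A\preceq\alpha^A(t)\preceq P^A(t).\tag{5}$$

Consider the martingale $m_k(t)=\mathbb E[P^A(0)\xi_k-N_k(1)\mid A,\mathcal F_t]$. Future increments of $N_k$ are independent of $(\xi^n,\mathcal F_t)$. Hence $m_k(t)$ is the conditional mean of
$$P^A(0)\xi_k-N_k(t)=P^A(t)\xi_k-Z_k(t).$$
This vector has second moment $P^A(0)\Sigma P^A(0)+M(t)=P^A(t)+B^A+B^A\Sigma B^A$. Subtracting its expected conditional covariance gives
$$\frac1n\sum_k\mathbb E\,m_k(t)m_k(t)^T=\alpha^A(t)+B^A+B^A\Sigma B^A.\tag{6}$$
The left side is positive semidefinite and nondecreasing. The upper bound in (5) is immediate from the definition.

**(ii)** *We have $\alpha^U(t)=a(t)\oplus0$ for a $p\times p$ matrix $a(t)$.*

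The $Y$-block of $P^U(t)\xi_k-Z_k(t)$ is minus the $y$-gradient of the logarithm of (4). It therefore has mean zero given $(X^n,\mathcal F_t)$, and hence given $(U,\mathcal F_t)$. So the $Y$-block of $m_k(t)$ vanishes, and (6) gives the claim.

**(iii)** *For every $t$,*
$$\langle\Pi,\alpha^{UV}(t)\rangle\ge\tau\langle K-G_1,a(t)\rangle.\tag{7}$$

We have $\Pi\succeq0$ and $\langle\Pi,0\oplus B_2\rangle=\langle\Psi_2,B_2\rangle=0$. Hence $\Pi(0\oplus B_2)=0$, that is, $\Pi P^{UV}=\Pi P^U$. Since $C^{UV}\preceq C^U$,
$$\langle\Pi,\alpha^{UV}-\alpha^U\rangle=\langle P^U\Pi P^U,\,C^U-C^{UV}\rangle\ge0.$$
By (ii), $\langle\Pi,\alpha^U\rangle=\langle\Psi_1,a\rangle+\tau\langle K-G_1,a\rangle$. Finally, $\langle\Psi_1,a\rangle\ge0$ by (5) and $\Psi_1B_1=0$.

### Step 3. Entropy along the path

Put
$$\delta^A(t)=\log\det\big(2\pi e\,\Gamma^A(t)\big)-\tfrac2n h(\xi^n\mid A,\mathcal F_t).$$
In particular, $\delta^A(0)=\frac2nH(A)-\log\det(I+\Sigma B^A)$.

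Duncan's theorem [14] says that the mutual information across a continuous-time white Gaussian channel is half the integrated causal mean-square error of the signal. Applied conditionally on $A$, it gives
$$\tfrac2nI(\xi^n;\mathcal F_1\mid A)=\int_0^1\langle\dot M,C^A\rangle\,dt.$$
Since $\dot\Gamma^A=-\Gamma^A\dot M\Gamma^A$, it follows that
$$\delta^A(0)-\delta^A(1)=\int_0^1\langle\dot M,\Gamma^A-C^A\rangle\,dt=-\int_0^1\langle\dot\Gamma^A,\alpha^A\rangle\,dt.\tag{8}$$

Let $\bar\alpha=\int_0^1\alpha^{UV}dt$ and $\bar a=\int_0^1a\,dt$. As $\Gamma^{UV}$ is affine in $t$,
$$\delta^{UV}(0)=\delta^{UV}(1)+\langle\Gamma-\tilde G,\bar\alpha\rangle.\tag{9}$$

For $A=U$, write $0\oplus B_2=LL^T$. The Woodbury identity gives
$$\Gamma^U=\Gamma^{UV}+\Gamma^{UV}L\,(I-L^T\Gamma^{UV}L)^{-1}L^T\Gamma^{UV}.$$
The inverted matrix is positive definite because $P^U\succ0$. The map $(T,F)\mapsto TF^{-1}T^T$ is jointly convex for $F\succ0$, so $\Gamma^U(t)$ is convex in the semidefinite order.

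Therefore $K(t)=\Gamma^U(t)_{11}$ has a nondecreasing derivative. Its endpoints are $K(0)=K$ and $K(1)=\tilde G_1$. By (i),
$$\langle\dot K(t)-\dot K(s),\,a(t)-a(s)\rangle\ge0\qquad\text{for all }s,t.$$
Integrating over $[0,1]^2$ gives $\int_0^1\langle\dot K,a\rangle\,dt\ge\langle\tilde G_1-K,\bar a\rangle$. By (8) and (ii),
$$\delta^U(0)\le\delta^U(1)+\langle K-\tilde G_1,\bar a\rangle.\tag{10}$$

### Step 4. The endpoint

The matrix $J+M(1)=\tilde G^{-1}-B$ is block diagonal. By (4), the pairs $(X^n,U)$ and $(Y^n,V)$ are independent given $\mathcal F_1$. Put
$$d_1=\log\det(2\pi e\tilde G_1)-\tfrac2nh(X^n\mid U,\mathcal F_1),\qquad d_2=\log\det(2\pi e\tilde G_2)-\tfrac2nh(Y^n\mid V,\mathcal F_1).$$
Then $\delta^{UV}(1)=d_1+d_2$. Also $\delta^U(1)=d_1$, because given $\mathcal F_1$ the $Y_k$ are independent Gaussians with covariance $\Gamma^U(1)_{22}$.

The matrices $C^{UV}(1)$ and $\alpha^{UV}(1)$ are block diagonal. The Gaussian maximum-entropy bound and concavity of $\log\det$ give
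$$d_i\ge\log\det\tilde G_i-\log\det C^{UV}(1)_{ii}\ge\operatorname{tr}\big(I-\tilde G_i^{-1}C^{UV}(1)_{ii}\big)=\langle\tilde G_i,\alpha^{UV}(1)_{ii}\rangle.$$
Using $\tilde\Lambda\succeq0$ and (i), we obtain
$$\delta^{UV}(1)-\tau\delta^U(1)=\eta d_1+d_2\ge\langle\tilde\Lambda,\alpha^{UV}(1)\rangle\ge\langle\tilde\Lambda,\bar\alpha\rangle.\tag{11}$$

### Step 5. Summation

Again by (i),
$$\langle W,C^{UV}(0)-\Gamma\rangle=-\langle\Gamma W\Gamma,\alpha^{UV}(0)\rangle\ge-\langle\Gamma W\Gamma,\bar\alpha\rangle.\tag{12}$$
The quantity
$$\Delta=\delta^{UV}(0)-\tau\delta^U(0)+\langle W,C^{UV}(0)-\Gamma\rangle$$
does not depend on $\varepsilon$. Combining (9)–(12), and then using the integral of (7), gives
$$\Delta\ge\langle\tilde\Pi,\bar\alpha\rangle-\tau\langle K-\tilde G_1,\bar a\rangle\ge-O(\varepsilon)\,(\|\bar\alpha\|+\|\bar a\|).$$
Since $P^A(t)\preceq c^{-1}(1-t+t\varepsilon)^{-1}I$, (5) gives $\|\bar\alpha\|+\|\bar a\|=O(\log(1/\varepsilon))$. Letting $\varepsilon\downarrow0$ shows that $\Delta\ge0$.

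Suppose the code achieves $(R_1',R_2',D')$. Then $C^{UV}(0)_{ii}\preceq D_i'$ and
$$H(U,V)-\tau H(U)=\eta H(U)+H(V\mid U)\le n(\eta R_1'+R_2').$$
So $\Delta\ge0$ implies
$$\eta R_1'+R_2'+\tfrac12\sum_i\langle W_i,D_i'-\Gamma_{ii}\rangle\ge\eta I_0(B)+\tau I_2(B).$$
This inequality passes to the closure. At $D'=D$ the sum vanishes by (1). ∎

## 4. Certificates: proof of Proposition 5

For $A,F\succeq0$ we use the standard criterion
$$\begin{pmatrix}A&T\\T^T&F\end{pmatrix}\succeq0\iff|x^TTy|^2\le A[x]\,F[y]\ \text{ for all }x,y.\tag{13}$$

The statement is invariant under block diagonal changes of coordinates, so assume $\Gamma_{11}=I$, $\Gamma_{22}=I$ and $\Gamma_{12}=\Theta$. Then
$$S_{11}=I-W_1-\Theta W_2\Theta^T,\quad S_{22}=I-W_2-\Theta^TW_1\Theta,\quad S_{12}=\Theta-W_1\Theta-\Theta W_2 .$$
Condition (2) becomes
$$W_1+\Theta W_2\Theta^T\preceq\eta I,\qquad W_2+\Theta^TW_1\Theta\preceq I.\tag{14}$$
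In particular, $0\preceq S_{ii}\preceq I$.

Put $E_1=I-\Theta\Theta^T$ and $E_2=I-\Theta^T\Theta$. Then
$$\Gamma-\Gamma(0\oplus I)\Gamma=E_1\oplus0,\qquad \Gamma-\Gamma(I\oplus0)\Gamma=0\oplus E_2.\tag{15}$$

### Case 1: one $W_i$ vanishes

The other $W_j$ is at most $I$, so $S\succeq0$ by (15). Take $G=0$ and $\Omega=0$.

### Case 2: $\|\Theta\|\le\frac12$

Take $G=\frac12I\preceq\Gamma$ and $\Omega=\tau\Theta S_{22}-S_{12}$. Then $\Pi\succeq0$, because
$$S_{11}-\tfrac\tau2I\succeq\tfrac\tau2I\succeq\tau^2\Theta S_{22}\Theta^T.$$
Expanding $\Omega$ gives
$$-\Omega=\eta\,\Theta\big(\tfrac12I-W_2\big)+(I-\tau\Theta\Theta^T)\big(\tfrac\eta2I-W_1\big)\Theta+\tfrac{\eta\tau}2\Theta\Theta^T\Theta .$$
By (14), $\|\Omega\|\le\frac\eta2(1+\frac\tau8)$. This is at most $\frac12\sqrt\eta$, since $\sqrt\eta\le1-\frac\tau2$. Hence $\Lambda\succeq0$ by (13).

### Case 3: $\eta\le\frac13$

We use a lemma due to Haagerup (see [15]), and include a proof for real matrices.

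**Lemma 6.** Let $A_1,A_2,F_1,F_2\succeq0$. Suppose that
$$|x^TTy|\le\sqrt{A_1[x]F_1[y]}+\sqrt{A_2[x]F_2[y]}\qquad\text{for all }x,y.$$
Then $T=T_1+T_2$, where $|x^TT_ky|^2\le A_k[x]F_k[y]$ for all $x,y$ and $k=1,2$.

*Proof.* By approximation and compactness, assume all four matrices are positive definite. The admissible $T_k$ form a compact convex set. Its support function at $Z$ is the trace norm $\nu_k$ of $A_k^{1/2}ZF_k^{1/2}$. So it suffices to prove $\langle T,Z\rangle\le\nu_1+\nu_2$ for each $Z\neq0$.

Singular value decompositions give rank factorizations $Z=P_kQ_k^T$ in which $P_k^TA_kP_k=Q_k^TF_kQ_k$ has trace $\nu_k$. These properties persist when $P_k$ and $Q_k$ are multiplied on the right by the same orthogonal matrix.

The two factorizations satisfy $P_2=P_1L$ and $Q_2=Q_1L^{-T}$ for an invertible $L$. By the singular value decomposition of $L$, we may therefore assume $L$ is diagonal. The columns $x_j,y_j$ of $P_1,Q_1$ then satisfy $\sum_j\sqrt{A_k[x_j]F_k[y_j]}=\nu_k$ for both $k$. Now apply the hypothesis to each term of $\langle T,Z\rangle=\sum_jx_j^TTy_j$. ∎

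Take $G=\frac12(E_1\oplus E_2)$. By (15), $G\preceq\Gamma$. Given $x,y$, put $\ell_1=E_1[x]^{1/2}$ and $\ell_2=E_2[y]^{1/2}$. We claim that
$$\sigma:=S[(x,y)]\ \ge\ \tfrac\tau2\ell_1^2-\sqrt\eta\,\ell_1\ell_2.\tag{16}$$

Put $x'=x+\Theta y$ and $y'=y+\Theta^Tx$. Then
$$\Gamma[(x,y)]=|y'|^2+\ell_1^2=|x'|^2+\ell_2^2,\qquad \Theta y'=x'-E_1x,\qquad y'=\Theta^Tx'+E_2y,$$
and $\sigma=\Gamma[(x,y)]-W_1[x']-W_2[y']$.

Let $a=W_1[x']^{1/2}$ and $b=W_2[\Theta^Tx']^{1/2}$. By (14), $|x'|^2\ge3(a^2+b^2)$. Also $|E_1x|\le\ell_1$ and $|E_2y|\le\ell_2$.

The second inequality in (14), together with $W_1\preceq\eta I$, gives
$$\sigma\ge\ell_1^2-a^2+W_1[x'-E_1x]\ge\ell_1^2-2\sqrt\eta\,a\ell_1.$$
If $2a\le\ell_1+\ell_2$, this proves (16), since $1-\sqrt\eta\ge\tau/2$.

If $2a>\ell_1+\ell_2$, use $W_2[y']\le(b+\ell_2)^2$ instead:
$$\sigma\ge|x'|^2-a^2-b^2-2b\ell_2\ge2a^2+2b^2-2b\ell_2\ge2a^2-\tfrac12\ell_2^2\ge\tfrac12\ell_1^2.$$
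So (16) holds in both cases.

Replace $(x,y)$ in (16) by $(\pm sx,y/s)$ and optimize over $s>0$. This gives
$$|x^TS_{12}y|\le\sqrt{(S_{11}-\tau G_1)[x]\,S_{22}[y]}+\sqrt{\eta\,G_1[x]\,G_2[y]}.$$
Lemma 6 splits $S_{12}=T_1+T_2$ accordingly. By (13), $\Omega=-T_2$ completes the certificate.

### Case 4: rank at most one

Write $\Theta=r\,ef^T$ with unit vectors $e,f$ and $0\le r<1$. Put $\kappa=1-r^2$, $w_1=W_1[e]$ and $w_2=W_2[f]$.

**First suppose $\eta=1$.** The statement is then symmetric in the two sources, so assume $w_1\ge w_2$. The numbers
$$s_1=S_{11}[e]=1-w_1-r^2w_2,\qquad s_2=S_{22}[f]=1-w_2-r^2w_1$$
satisfy $s_1\ge0$ and $s_2-s_1=\kappa(w_1-w_2)\ge0$.

Write $S_{11}e=s_1e+u$ and $S_{22}f=s_2f+v$, with $u\perp e$ and $v\perp f$. Since $S_{ii}^2\preceq S_{ii}$, we have $|u|^2\le s_1$ and $|v|^2\le s_2$. Moreover $W_1e=w_1e-u$ and $W_2f=w_2f-v$, so
$$S_{12}=r\big[(1-w_1-w_2)ef^T+uf^T+ev^T\big].$$

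Put $g_1=r^2\kappa w_1$ and $g_2=\kappa w_2$, and define
$$G_1=g_1ee^T+(I-ee^T),\qquad G_2=g_2ff^T+(I-ff^T).$$
Since $g_1+g_2=\kappa(1-s_2)\le\kappa$, we have $g_i\le1$ and $(1-g_1)(1-g_2)\ge r^2$. Hence $0\preceq G\preceq\Gamma$.

If $s_2=0$, then $s_1=0$ and $u,v$ vanish. The choice $\Omega=-S_{12}=r\kappa w_2\,ef^T$ satisfies (3), because $(r\kappa w_2)^2\le g_1g_2$.

If $s_2>0$, put $\theta=s_1/s_2\in[0,1]$ and choose $\Omega$ so that
$$S_{12}+\Omega=\frac r{s_2}\,S_{11}ef^TS_{22}.$$
Cauchy–Schwarz gives $|x^T(S_{12}+\Omega)y|^2\le r^2\theta\,S_{11}[x]S_{22}[y]$, so $\Pi\succeq0$. Subtracting $S_{12}$ gives
$$\Omega=r\big[\kappa w_2\,ef^T-(1-\theta)ev^T+uv^T/s_2\big].$$

Decompose $x=x_0e+x_\perp$ and $y=y_0f+y_\perp$ orthogonally. Then
$$|x^T\Omega y|\le r\Big[\kappa w_2|x_0||y_0|+\big((1-\theta)\sqrt{s_2}\,|x_0|+\sqrt\theta\,|x_\perp|\big)|y_\perp|\Big].$$
By Cauchy–Schwarz, the square of the coefficient of $|y_\perp|$ inside the brackets is at most
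$$(1-\theta)s_2x_0^2+|x_\perp|^2=\kappa(w_1-w_2)x_0^2+|x_\perp|^2.$$
A second application gives
$$|x^T\Omega y|^2\le r^2\big(\kappa w_1x_0^2+|x_\perp|^2\big)\big(\kappa w_2y_0^2+|y_\perp|^2\big)\le G_1[x]\,G_2[y].$$
Thus $\Lambda\succeq0$.

**Now suppose $0<\eta<1$.** The value $\eta=0$ is covered by Case 3. Put $\nu=r^2w_1\le\eta$ and $c=\tau/(1-\nu)\in[0,1]$. Define $W'$ by
$$\eta W_1'=W_1,\qquad \eta W_2'=W_2-\tau I+cS_{22}=(1-c)W_2+c\nu(I-ff^T)\succeq0.$$
The matrix $S'=\Gamma-\Gamma W'\Gamma$ satisfies
$$\eta S_{11}'=S_{11}-\tau I+cr^2w_2\,ee^T\succeq0,\qquad \eta S_{22}'=(1-c)S_{22}\succeq0.$$
So $W'$ has a certificate $(G,\Omega')$ for the weight $1$, with matrices $\Lambda',\Pi'\succeq0$.

We check that $(G,\eta\Omega')$ is a certificate for $(W,\eta)$. First, $\Lambda\succeq\eta\Lambda'\succeq0$. Next, $W\preceq\eta W'+\tau(0\oplus I)$, so (15) gives $S\succeq\eta S'+\tau(E_1\oplus0)$. Also $G_1\oplus0\preceq\Gamma$ implies $G_1\preceq E_1$, by taking a Schur complement. Therefore
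$$\Pi\succeq\eta\Pi'+\tau\big((E_1-G_1)\oplus0\big)\succeq0.\qquad∎$$

## 5. The counterexample: proof of Theorem 3

Both encoders watch for a rare large value of an almost common coordinate. Each reports it or stays silent according to a periodic function of a second coordinate. The event that at least one of them reports is then correlated with the small difference between their second coordinates.

The construction draws on three known ideas: modular quantization of a difference [9], perturbation of a common component [10], and the efficiency of threshold quantizers at low rate [16].

Write $\rho_2=1-\epsilon^2$, where $0<\epsilon\le10^{-3}$. In canonical coordinates, $X=(X',X'',\dots)$ and $Y=(Y',Y'',\dots)$ have identity covariance. The pairs $(X',Y')$ and $(X'',Y'')$ have correlations $\rho_1$ and $\rho_2$. They are independent of each other and of the remaining coordinates.

Define vectors $l_1,l_2$ by
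$$L_1=l_1^TX=X'+\tfrac12X'',\qquad L_2=l_2^TY=Y'-\tfrac12Y''.$$
Both $L_i$ have variance $5/4$. The average reduction in their mean-square error is
$$\gamma(D)=\tfrac54-\tfrac12\big(D_1[l_1]+D_2[l_2]\big).$$
We show that every $(R_1,R_2)\in\mathcal G(D)$ satisfies
$$\gamma(D)\le2(1+\epsilon^4)(R_1+R_2),\tag{17}$$
and then violate (17) with a different scheme. Since (17) is affine in $(R_1,R_2,D)$, this proves the theorem.

### Gaussian test channels satisfy (17)

Put
$$Q=\tfrac12\Sigma^{1/2}(l_1l_1^T\oplus l_2l_2^T)\Sigma^{1/2},\qquad N=\Sigma^{1/2}B\Sigma^{1/2},\qquad \Phi=N(I+N)^{-1}.$$
For feasible $B$ we have $\gamma(D)\le\langle Q,\Phi\rangle$. With $\phi=\|\Phi\|<1$,
$$2I_0(B)=-\log\det(I-\Phi)\ge\operatorname{tr}\Phi+\tfrac12\phi^2.\tag{18}$$

The nonzero eigenvalues of $Q$ are $\frac12\big(\frac54\pm(\rho_1-\frac14\rho_2)\big)$. So $\operatorname{tr}Q=\frac54$, and $F=(1+\epsilon^2)I-Q\succeq0$.

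Next we claim that
$$\langle Q,N\rangle\le(1+\epsilon^4)\operatorname{tr}N.\tag{19}$$
By linearity it suffices to check $B=xx^T\oplus0$ and $B=0\oplus yy^T$. In the first case $\operatorname{tr}N=|x|^2$. Using $1-\rho_1\rho_2\le2\epsilon^2$,
$$\begin{aligned}\langle Q,N\rangle&=\tfrac12\big[(x_1+\tfrac12x_2)^2+(\rho_1x_1-\tfrac12\rho_2x_2)^2\big]\\&\le x_1^2+\tfrac14x_2^2+\epsilon^2|x_1x_2|\le(1+\epsilon^4)x_1^2+\tfrac12x_2^2 .\end{aligned}$$
The second case is the same, with the sign of the second coordinate reversed.

Since $N\succeq\Phi\succeq(1-\phi)N$, (19) gives
$$\langle F,\Phi\rangle\ge(1-\phi)\langle F,N\rangle\ge(1-\phi)(\epsilon^2-\epsilon^4)\operatorname{tr}\Phi.$$
Hence
$$\langle Q,\Phi\rangle\le(1+\epsilon^4)\operatorname{tr}\Phi+\epsilon^2\phi\operatorname{tr}\Phi.\tag{20}$$
If $\langle Q,\Phi\rangle\le\operatorname{tr}\Phi$, then (17) follows directly from (18). Otherwise $\operatorname{tr}\Phi<\langle Q,\Phi\rangle\le\frac54\phi$. The last term of (20) is then at most $\frac12\phi^2$, and (17) again follows from (18).

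### A scheme that violates (17)

Let $\zeta=X''-Y''$, which has variance $\sigma^2=2\epsilon^2$. Take $\vartheta$ uniform on $[0,2\pi]$ and $\lambda_1,\lambda_2$ uniform on $[-1,1]$, all independent of each other and of the source. Define
$$\mathcal A_1=\{x:\sin(x/\sigma+\vartheta)>\lambda_1\},\qquad \mathcal A_2=\{y:\cos(y/\sigma+\vartheta)<\lambda_2\}.$$
For fixed $x,y$, the probability that $x\notin\mathcal A_1$ and $y\notin\mathcal A_2$ is
$$\tfrac14\,\mathbb E\big[(1-\sin(x/\sigma+\vartheta))(1+\cos(y/\sigma+\vartheta))\big]=\tfrac14-\tfrac18\sin\frac{x-y}\sigma .$$
So the event $\mathcal E=\{X''\in\mathcal A_1\text{ or }Y''\in\mathcal A_2\}$ satisfies
$$\mathbb E[\zeta\mathbf 1_{\mathcal E}]=\tfrac18\mathbb E[\zeta\sin(\zeta/\sigma)]=\frac{\sigma}{8\sqrt e}>\frac\epsilon{10}.$$
Fix values of $\vartheta,\lambda_1,\lambda_2$ for which $\mathbb E[\zeta\mathbf 1_{\mathcal E}]\ge\epsilon/10$. Then $\mathbb E[\zeta\mid\mathcal E]\ge\epsilon/10$, and Cauchy–Schwarz gives $\mathbb P(\mathcal E)\ge1/200$.

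Put $t=\epsilon^{-2}$ and $m=t+\epsilon/40$. The encoders quantize each source letter to one bit:
$$U_0=\mathbf 1\{X'>t,\ X''\in\mathcal A_1\},\qquad V_0=\mathbf 1\{Y'>t,\ Y''\in\mathcal A_2\}.$$
Let $\mathcal T=\{(U_0,V_0)\ne(0,0)\}$. The decoder estimates the first coordinates of $X$ and $Y$ by $m\mathbf 1_{\mathcal T}$, and all other coordinates by $0$.

Let $D_1,D_2$ be the resulting second-moment matrices of the errors. They are positive definite, because the estimates take finitely many values.

By the Slepian–Wolf theorem [17], both bit sequences can be recovered with vanishing block error probability at rates arbitrarily close to $(H(U_0),H(V_0\mid U_0))$. The estimates are bounded, so decoding errors have a vanishing effect on distortion. This rate pair therefore lies in $\mathcal R(D)$.

First take $\rho_1=1$, so that $X'=Y'$. Then $\mathcal T=\{X'>t\}\cap\mathcal E$. The standard Gaussian tail bound gives
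$$\omega:=\mathbb P(\mathcal T)\ge\frac1{200}\cdot\frac{e^{-t^2/2}}{6t}.$$
The pair $(U_0,V_0)$ takes at most three values on $\mathcal T$. Therefore
$$2H(U_0,V_0)\le2\omega\log\frac{3e}\omega\le\omega\,(t^2+2\log t+20).$$
Since $\epsilon^4=t^{-2}$, it follows that
$$2(1+\epsilon^4)H(U_0,V_0)\le\omega\big(t^2+4\log(1/\epsilon)+22\big).\tag{21}$$

On the other hand, $\frac12(L_1+L_2)=X'+\zeta/4$ has conditional mean at least $m$ given $\mathcal T$. Hence
$$\gamma(D)=m\,\mathbb E[(L_1+L_2)\mathbf 1_{\mathcal T}]-m^2\omega\ge m^2\omega\ge\omega\Big(t^2+\frac1{20\epsilon}\Big).\tag{22}$$

For $z\ge1000$ we have $z/20>4\log z+22$. Indeed, at $z=1000$ the left side is $50$ and the right side is below $49.7$, and the difference increases thereafter. Taking $z=1/\epsilon$, we see from (21) and (22) that the scheme strictly violates (17) at $\rho_1=1$.

Now keep the scheme fixed and write $Y'=\rho_1X'+\sqrt{1-\rho_1^2}\,Z$, with $Z$ an independent standard Gaussian. By dominated convergence, $H(U_0,V_0)$ and $\gamma(D)$ are continuous as $\rho_1\uparrow1$. The violation therefore persists for all $\rho_1\ge\rho_*$, where $\rho_*<1$ depends only on $\epsilon$. Since (17) was proved for every $\rho_1\in[\rho_2,1]$, Theorem 3 follows. ∎
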